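\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\title{Dormant opers and pure-cycle Hurwitz numbers\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\boldb}{{\bf b}}
\newcommand{\bolde}{{\bf e}}
\newcommand{\boldv}{{\bf v}}
\newcommand{\olog}{\omega_{\log}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\bfdef}[1]{{\bf \emph{#1}}}

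\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
A rational function is a pure-cycle cover if each of its fibres contains at
most one ramification point. Over the complex numbers, such covers are
counted by factorizations in the symmetric group; in characteristic $p$, this
count can fail as soon as the degree reaches $p$. We determine the number of
pure-cycle covers with general branch points in characteristic $p$, for
every degree, every number of branch points, and all ramification indices
less than $p$. The answer is an explicit sum of integrals over moduli spaces
of stable rational curves, weighted by Verlinde numbers. For four branch
points it reduces to a closed formula, which extends a theorem of Bouw and
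Osserman from degree $p$ to all degrees.
\end{abstract}

\section{Introduction}

\subsection{The $p$-Hurwitz numbers}

Let $\kk$ be an algebraically closed field of odd characteristic $p$. Fix
$n \geq 3$, an integer $d$, and a list of integers
$\bolde = (e_1, \dots, e_n)$ such that
$$2 \leq e_i < p \qquad\text{and}\qquad \sum_{i=1}^n (e_i-1) = 2d-2\,.$$
Let $v_1, \dots, v_n$ be distinct points of $\PP^1$. A
\bfdef{pure-cycle cover} of type $(d;\bolde)$ is a separable map
$f: \PP^1 \to \PP^1$ of degree $d$ which has, for each $i$, a point $z_i$ of
ramification index $e_i$ over $v_i$. By the Riemann--Hurwitz formula, $f$ has
no other ramification. Two covers are identified if they differ by an
automorphism of the source.

Over the complex numbers, the number of such covers is the Hurwitz number
$h(d;\bolde)$. It counts transitive factorizations of the identity in $S_d$
into cycles of lengths $e_1, \dots, e_n$, up to conjugation. Over $\kk$ the
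number may depend on the $v_i$, and its value for general $v_i$ is the
\bfdef{$p$-Hurwitz number} $h_p(d;\bolde)$. Grothendieck's specialization
theory \cite[Exp.~XIII]{SGA1} gives $h_p \leq h$, with equality if $d<p$.
The difference $h-h_p$ is the number of covers in characteristic zero, with
generic branch points, that have bad reduction at $p$.

The problem of determining $h_p$ for $d \geq p$ was taken up by Osserman
\cite{Oss1, Oss3}, who solved it for $n=3$ and decided for every $n$ when
$h_p$ is non-zero. For $n=4$, Bouw and Osserman \cite{BO} used the stable
reduction of Galois covers to settle the first degree in which bad reduction
can occur:

\begin{theorem}
\label{thm:bo}
If $n=4$ and $d=p$, then $h_p(p;\bolde) = h(p;\bolde)-p$.
\end{theorem}

Further four-point families were treated by Bouw and Zapponi \cite{BZ}. We
know of no earlier formula for arbitrary indices $e_i<p$ when $n=4$ and
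$d>p$, or when $n \geq 5$ and $d \geq p$.

Much more is known if one prescribes the ramification points $z_i$ instead
of the branch points $v_i$. In that case the covers were counted by Osserman
\cite{Oss1}, who also related them \cite{Oss2} to the differential equations
with vanishing $p$-curvature studied by Mochizuki \cite{Moc}. These equations
are now called dormant opers.

\bigskip

\noindent
Our goal is to compute $h_p(d;\bolde)$ for all $d$, $n$ and $\bolde$ as
above. We will see that the covers with prescribed branch points form a
degeneracy locus on Mochizuki's compact moduli space, and that the class of
this locus can be evaluated exactly.

\subsection{Outline of paper}

Section~\ref{sec:background} collects the facts we need about dormant opers.
The main result, Theorem~\ref{thm:main}, is stated in
Section~\ref{sec:formula}. It writes $h_p(d;\bolde)$ as a finite sum over
labelled trees, in which each term is an integral resembling that of
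Ekedahl, Lando, Shapiro and Vainshtein \cite{ELSV}.

The proof has two parts. In Section~\ref{sec:degeneracy} we regard a cover
as a ratio $P/Q$ of two solutions of a dormant oper, so that each condition
$f(z_i)=v_i$ becomes linear. The resulting locus could also contain pairs
$(P,Q)$ with zero Wronskian, on smooth or on nodal curves. We show that for
general branch points it contains none. In Section~\ref{sec:rr} we compute
the class of the locus, using a Riemann--Roch formula for the horizontal
sections of a connection on a family of nodal curves.

In Section~\ref{sec:four} we evaluate the sum for $n=4$. The outcome is that
for every $d \geq p$,
$$h_p(d;\bolde) = \max\big\{0,\ h(d;\bolde) - p(d+1-p)\big\}\,.$$
Our arguments do not cover indices $e_i>p$, or source curves of positive
genus.

\section{Background on dormant opers}
\label{sec:background}

\subsection{Horizontal sections}

Let $C \to S$ be a family of nodal curves over a $\kk$-scheme, with disjoint
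sections $z_1, \dots, z_r$ in the smooth locus. Write $\omega$ for the
relative dualizing sheaf, $\olog := \omega(\sum z_i)$, and
$F: C \to C^{(1)}$ for the relative Frobenius. Marked points and nodes are
called \bfdef{special points}.

Sections of $\olog^{-1}$ act as derivations of $\cO_C$. \'Etale locally,
there is a generator $\theta$ with $\theta^p=\theta$. At a node, where $xy$
is a function on $S$, we take $\theta = x\partial_x - y\partial_y$.
Elsewhere we take $\theta = x\partial_x$, where the coordinate $x$ vanishes
along the marked point if there is one, and is a unit otherwise.

Suppose $\cG$ is a coherent sheaf with a connection
$\nabla: \cG \to \cG\otimes\olog$ of zero $p$-curvature. Then
$\nabla_\theta^p = \nabla_\theta$, so $F_*\cG$ is locally the direct sum of
the eigensheaves of $\nabla_\theta$, with eigenvalues in $\mathbb{F}_p$. The
sheaf of horizontal sections $\cG^\nabla$ is the summand with eigenvalue
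$0$. This proves the following.

\begin{lemma}
\label{lem:horizontal}
The functor $\cG \mapsto \cG^\nabla$, with values in coherent sheaves on
$C^{(1)}$, is exact, commutes with base change, and preserves flatness
over $S$.
\end{lemma}

Wherever $C \to S$ is smooth and $\nabla$ has no pole, Cartier descent gives
$F^*(\cG^\nabla) \cong \cG$ \cite[Theorem 5.1]{Katz}.

\subsection{Opers and their labels}

An \bfdef{oper} on $C$ is a differential operator
$\olog^{-1/2} \to \olog^{3/2}$ which, in the trivializations given by any
local generator $\theta$ of $\olog^{-1}$, has the form
$$\theta^2 - U\,, \qquad U \in \cO_C\,.$$
The square roots need only exist \'etale locally, since their signs cancel.
The oper is \bfdef{dormant} if the associated first order system has zero
$p$-curvature. Dormant opers are the dormant torally indigenous bundles of
\cite{Moc}; see \cite{Oss2, Wak1} for the translation.

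At a special point of a geometric fibre, the residue of this system is
diagonalizable over $\mathbb{F}_p$ and is not a scalar. Hence, with $\theta$
chosen as above, the value of $U$ there is $b^2/4$ for some
$b \in \{1, \dots, p{-}1\}$. We call $b$ a \bfdef{label} of the point. The
two labels $b$ and $p-b$ have opposite parity.

Let $\boldb = (b_1, \dots, b_r) \in \{1, \dots, p{-}1\}^r$, with $r \geq 3$.
We say $\boldb$ is \bfdef{even} if $\sum (b_i-1)$ is even. In that case, let
$\cD(\boldb)$ be the moduli space of stable $r$-pointed curves of genus zero
with a dormant oper having label $b_i$ at $z_i$. We use the following results
of Mochizuki \cite[Theorem II.2.8, \S I.4.4, and Introduction]{Moc} (see also
\cite{Oss2, Wak1}).

\begin{theorem}
\label{thm:mochizuki}
Let $\boldb$ be even.
\begin{enumerate}
\item[(i)] $\cD(\boldb)$ is a smooth scheme, possibly empty, which is finite
and flat over $\Mbar_{0,r}$.
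\item[(ii)] On a family of curves obtained by gluing along marked points, a
dormant oper is the same as a dormant oper on each piece, such that the
labels agree at each pair of glued points.
\item[(iii)] If $r=3$, then $\cD(\boldb)$ is one reduced point when
\begin{equation}
\label{eqn:triangle}
|b_1-b_2| < b_3 < \min\{b_1+b_2,\ 2p-b_1-b_2\}\,,
\end{equation}
and is empty otherwise.
\end{enumerate}
\end{theorem}

Let $V(\boldb)$ be the degree of $\cD(\boldb) \to \Mbar_{0,r}$, and put
$V(\boldb) := 0$ if $\boldb$ is not even. By Theorem~\ref{thm:mochizuki},
$V(\boldb)$ counts the labellings of the edges of any trivalent tree with
legs $b_1, \dots, b_r$, such that the triple at every vertex is even and
satisfies~\eqref{eqn:triangle}. This is the \bfdef{Verlinde number} of
$\mathfrak{sl}_2$ at level $p-2$ (see \cite{Wak3}):
$$V(\boldb) = \frac{2}{p}\sum_{j=1}^{p-1}
\frac{\prod_{i=1}^r \sin(b_i j\pi/p)}{\sin^{r-2}(j\pi/p)}\,.$$

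\subsection{Tautological classes}

All Chow groups have rational coefficients. On $\Mbar_{0,r}$ we have the
cotangent classes $\psi_i$, and the classes $\kappa_m$ obtained by pushing
forward $c_1(\olog)^{m+1}$ from the universal curve. We keep the same names
for their pullbacks. For a power series $g(t) = \sum g_m t^m$, put
$\kappa[g] := \sum g_m \kappa_m$.

Write $\cD := \cD(\bolde)$. The boundary divisors $\delta_I$ of
$\Mbar_{0,n}$ are indexed by the sets $I \subset \{1, \dots, n{-}1\}$ with
$2 \leq |I| \leq n-2$. Set
$$c_I := 1+\sum_{i \in I}(e_i-1)\,,$$
and let $\epsilon_I \in \{0,1\}$ be the parity of $c_I$. At the node
corresponding to $I$ we always use the label $b \equiv \epsilon_I \pmod 2$,
which makes the lists on both sides of the node even. The preimage of
$\delta_I$ in $\cD$ is then a disjoint union of divisors $\delta_{I,b}$. By
Theorem~\ref{thm:mochizuki}(i) and (ii), these divisors are smooth and meet
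transversely.

Let $\psi, \psi'$ be the cotangent classes at the two branches of the node,
so that the normal bundle of $\delta_{I,b}$ has class $-(\psi+\psi')$. For an
odd power series $g$, let $\delta_{I,b}[g]$ be the pushforward from
$\delta_{I,b}$ to $\cD$ of
$$\frac{g(\psi)+g(\psi')}{\psi+\psi'}\,.$$

\section{A formula for the $p$-Hurwitz numbers}
\label{sec:formula}

A \bfdef{labelled tree} $T$ is the dual graph of a stable $n$-pointed curve
of genus zero, together with a number $b(\gamma) \in \{1, \dots, p{-}1\}$ for
each edge $\gamma$. The $i$th leg carries the number $e_i$. For a vertex $u$,
let $\boldb(u)$ be the list of numbers on the edges and legs at $u$. Let
$\Mbar_T$ be the product of the moduli spaces attached to the vertices, and
let $\kappa_u$ refer to the $\kappa$-classes of the factor at $u$.

With $B_m(x)$ denoting the Bernoulli polynomials, define
$$R_b(t) := \exp\bigg(4\sum_{m \text{ odd}}
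\frac{B_{m+1}(b/2p)}{m(m+1)}\,(2pt)^m\bigg)\,,
\qquad
\Lambda(t) := \log\frac{R_1(t)}{(1-t)^2}\,.$$

\begin{theorem}
\label{thm:main}
The $p$-Hurwitz number $h_p(d;\bolde)$ is equal to
\begin{equation}
\label{eqn:main}
\frac{1}{2^{n-3}}\sum_T \int_{\Mbar_T}
\prod_u V(\boldb(u))\,e^{-\kappa_u[\Lambda]}\
\prod_{i=1}^n \frac{R_{e_i}(\psi_i)}{1-e_i\psi_i}\
\prod_\gamma
\frac{1-R_{b(\gamma)}(\psi_\gamma)R_{b(\gamma)}(\psi'_\gamma)}
{\psi_\gamma+\psi'_\gamma}\,,
\end{equation}
where $T$ runs over labelled trees, $u$ over the vertices of $T$, and
$\gamma$ over its edges.
\end{theorem}

The proof is completed in Section~\ref{sec:proofmain}. Integrals of
$\kappa$- and $\psi$-classes in genus zero reduce in the standard way to
multinomial coefficients, so \eqref{eqn:main} is a finite sum of explicit
rational numbers.

It will be useful to have the same quantity as a single integral. Define a
class on $\cD$ by
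\begin{equation}
\label{eqn:X}
X := \sum_{i=1}^n \log\frac{R_{e_i}(\psi_i)}{1-e_i\psi_i}
- \kappa[\Lambda] - \sum_{I,b}\delta_{I,b}[\log R_b]\,.
\end{equation}

\begin{lemma}
\label{lem:exp}
The expression \eqref{eqn:main} equals $2^{3-n}\int_\cD e^X$.
\end{lemma}

\begin{proof}
We expand the exponential as a sum over graphs, as in \cite{JPPZ}. By the
self-intersection formula, $\exp(-\delta_{I,b}[\log R_b])-1$ is the
pushforward from $\delta_{I,b}$ of
$(1-R_b(\psi)R_b(\psi'))/(\psi+\psi')$. Now multiply over all $(I,b)$.
Distinct divisors $\delta_{I,b}$ can meet only if they are the edges of a
labelled tree $T$. They then meet transversely along
$\prod_u \cD(\boldb(u))$, which has degree $\prod_u V(\boldb(u))$ over
$\Mbar_T$. On this stratum $\kappa[\Lambda]$ restricts to
$\sum_u \kappa_u[\Lambda]$. Finally, a tree with a label of the wrong parity
has a vertex whose list is not even, and so contributes zero
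to~\eqref{eqn:main}.
\end{proof}

The coefficient of $t$ in $\log R_b(t)$ is $b^2/p-2b+2p/3$, and
$\kappa_1 = \sum\psi_i - \sum\delta_I$ on $\Mbar_{0,n}$. Thus the parts of
$X$ in degrees $1$ and $2$ are
\begin{align}
\label{eqn:X1}
X_1 &= \frac1p\sum_{I,b}\big(b(2p-b)+1\big)\delta_{I,b}
- \frac1p\sum_i\big(e_i(p-e_i)+1\big)\psi_i\,, \\
X_2 &= \frac12\sum_i e_i^2\psi_i^2 - \kappa_2\,. \notag
\end{align}

\begin{example}
Take $p=7$, $d=11$ and $\bolde = (5,5,5,5,5)$. Each edge of a labelled tree
meets a vertex with list $(5,5,b)$, which forces $b \in \{1,3\}$. Since
$V(1,5,5,5)=0$ and $V(3,5,5,5)=1$, only the label $3$ occurs, and
$\cD \cong \Mbar_{0,5}$. Put $\delta = \sum\delta_I$. On $\Mbar_{0,5}$ we
have $\sum\psi_i = \frac32\delta$, $\int\delta^2=20$, and
$\int\psi_i^2 = \int\kappa_2 = 1$. Therefore
$$X_1 = \tfrac17\big(34\,\delta - 11\textstyle\sum\psi_i\big)
= \tfrac52\delta\,,
\qquad \textstyle\int X_1^2 = 125\,,
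\qquad \textstyle\int X_2 = \tfrac{123}{2}\,,$$
and
$$h_7(11;5,5,5,5,5) = \tfrac14\big(\tfrac{125}{2}+\tfrac{123}{2}\big)
= 31\,.$$
\end{example}

\section{Covers as a degeneracy locus}
\label{sec:degeneracy}

\subsection{The sheaf of solutions}
\label{sec:solutions}

We want the solutions of the universal oper to be sections of a line bundle
of degree $d$. This requires a square root, which we obtain after a base
change.

By Kawamata's covering lemma \cite[3.19]{EV}, which applies since $p \neq 2$,
there is a smooth projective $S$ and a finite flat surjection $S \to \cD$
under which each $\delta_{I,b}$ pulls back to $2\Delta_{I,b}$, with
$\Delta_{I,b}$ smooth. Repeating components if necessary, we may assume
that the map has constant degree $M$. The pullback of the universal curve to
$S$ has local equation $xy=\tau^2$ along its nodes. Blowing up these loci
gives a family of nodal curves
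$$\pi: C \to S$$
with smooth total space. Each node has been replaced by an
\bfdef{exceptional component} carrying two nodes. Let $E_I \subset C$ be the
exceptional divisor over $\delta_I$. The sheaf $\olog$ and the universal oper
both pull back to $C$. We also write $\pi$ for the map $C^{(1)} \to S$. Put
$$Z := \sum_i e_i z_i - \sum_I \epsilon_I E_I\,.$$

\begin{lemma}
There is a line bundle $L$ on $C$, of degree $d$ on the fibres, with
$L^2\otimes\olog \cong \cO(Z)$.
\end{lemma}

\begin{proof}
On the universal curve over $\Mbar_{0,n}$, let $Y_I$ be the divisor over
$\delta_I$ on the side containing $I$. The bundles
$\olog^{-1}(\sum e_iz_i)$ and $\cO(2d\,z_n - \sum c_IY_I)$ both have degree
$2d$ on each fibre, and degree $c_I$ on the $I$ side of each node. Hence
they differ by a line bundle from $\Mbar_{0,n}$. That bundle becomes a
square on $S$, because the $\delta_I$ generate the Picard group. The pullback
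of $Y_I$ to $C$ is $E_I$ plus twice a divisor, and $c_I+\epsilon_I$ is even.
So $\olog^{-1}(Z)$ is a square.
\end{proof}

Fix such an $L$ and such an isomorphism. Note that $L$ has degree
$\epsilon_I \leq 1$ on an exceptional component. Away from $Z$, the oper
acts on $L$. If $\zeta$ is a local equation of $Z$, then in the frame
$(\zeta^{-1}\theta)^{\otimes 1/2}$ of $L$ it is given by
\begin{equation}
\label{eqn:twisted}
\Big(\theta - \frac{\theta(\zeta)}{2\zeta}\Big)^2 - U\,,
\end{equation}
which has regular coefficients. The associated first order system is
therefore a connection $\nabla: \cJ \to \cJ\otimes\olog$ on the logarithmic
jet bundle
$$0 \to L\otimes\olog \to \cJ \to L \to 0\,.$$
Its $p$-curvature vanishes on a dense open set, hence everywhere. The
\bfdef{sheaf of solutions} is
$$\cF := \cJ^\nabla \subset F_*L\,.$$
By Lemma~\ref{lem:horizontal} it is flat over $S$, and its formation commutes
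with base change.

At a node of $C$, we always let $x$ be the coordinate on the non-exceptional
branch, so that $E_I$ is defined by $x=0$.

\begin{lemma}
\label{lem:frames}
Near a special point, $\cJ$ has a frame $w_1, w_2$ such that
$\nabla_\theta w_j = -a_jw_j$ and each $w_j$ maps to a generator of $L$. Here
$$(a_1,a_2) = \begin{cases}
(0,\ e_i) & \text{at $z_i$,} \\
\big(\frac{b-\epsilon_I}{2},\ p-\frac{b+\epsilon_I}{2}\big)
& \text{at a node on $E_I$ with label $b$.}
\end{cases}$$
In both cases $0 \leq a_1 < a_2 < p$.
\end{lemma}

\begin{proof}
Taking $\zeta = x^{e_i}$ or $\zeta = x^{-\epsilon_I}$
in~\eqref{eqn:twisted}, we see that $a_1, a_2$ are the roots of the indicial
equation. Lift an eigenbasis of the residue to local sections, and project
these to the corresponding eigensheaves of $\nabla_\theta$. The residue does
not preserve the line $L\otimes\olog$, so neither eigenvector lies in it.
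\end{proof}

The Wronskian $\Wr(P,Q) = P\,dQ - Q\,dP$ of two solutions is a section of
$L^2\otimes\olog = \cO(Z)$. We regard it as a rational function; as such it
has zero differential, since $\theta^2-U$ has no first order term. Near
$z_i$, the sheaf $\cF$ has the basis $w_1,\ x^{e_i}w_2$, whose Wronskian is a
unit. Thus over the locus of smooth fibres, $\cF$ is a vector bundle of rank
two and
\begin{equation}
\label{eqn:det}
\Wr: \textstyle\bigwedge^2\cF \to \cO_{C^{(1)}}
\quad\text{is an isomorphism.}
\end{equation}

\subsection{Pairs of solutions}

Fix distinct $v_1, \dots, v_n \in \kk$, and write
$\boldv = (v_1, \dots, v_n)$. Let $\cF_\boldv$ be the kernel of the map
$$\cF\oplus\cF \to \bigoplus_{i=1}^n L|_{z_i}\,, \qquad
(P,Q) \mapsto \big((P-v_iQ)|_{z_i}\big)_{i}\,.$$
This map is surjective by Lemma~\ref{lem:frames}, so $\cF_\boldv$ is flat
over $S$. By~\eqref{eqn:det} its Euler characteristic on a fibre is $4-n$.
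Represent $R\pi_*\cF_\boldv$ by a complex of vector bundles $A \to B$, with
$A$ of positive rank. In the bundle of lines $\PP(A)$, let
$\Sigma(\boldv)$ be the zero scheme of $\cO(-1) \to B$. It parametrizes
points of $S$ together with a non-zero section $(P,Q)$ of $\cF_\boldv$ on the
fibre, up to scale.

\begin{theorem}
\label{thm:locus}
For general $\boldv$, the scheme $\Sigma(\boldv)$ is finite of length
$M \cdot h_p(d;\bolde)$. Consequently,
$$h_p(d;\bolde) = \frac1M\int_S
c_{n-3}\Big(\sum_{i=1}^n L|_{z_i} - 2R\pi_*\cF\Big)\,.$$
\end{theorem}

We prove this in Section~\ref{sec:prooflocus}. A point of $\Sigma(\boldv)$ is
\bfdef{degenerate} if its curve is singular or $\Wr(P,Q)=0$. The main step
is to rule out such points.

\subsection{Exact differentials and degenerate points}

The next lemma is a genus zero counterpart of Wakabayashi's smoothness
theorem for dormant Miura opers \cite{Wak2}. We give a direct proof.

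\begin{lemma}
\label{lem:exact}
Let $\mu_1, \dots, \mu_r$ be integers whose residues
$\bar\mu_j \in \{0, \dots, p{-}1\}$ satisfy $\sum\bar\mu_j = \nu p-2$. The
set of tuples of distinct points $(y_1, \dots, y_r) \in \kk^r$ for which
$\prod_j (x-y_j)^{\mu_j}\,dx$ is exact is either empty or of pure dimension
$r-\nu+1$.
\end{lemma}

\begin{proof}
Multiplication by a $p$th power does not affect exactness. So the condition
is that the coefficients of $x^{lp-1}$ vanish in
$G := \prod_j (x-y_j)^{\bar\mu_j}$, for $1 \leq l \leq \nu-1$. We show that
these $\nu-1$ functions of $(y_j)$ have independent differentials.

Fix $l$. A polynomial in $x-y_j$ of degree less than $p-1$ has an
antiderivative. Hence, by the Chinese remainder theorem, there is a
polynomial $\varphi$ with $\deg\varphi < \deg G$ such that
$$\varphi' \equiv x^{lp-1} \pmod{(x-y_j)^{\bar\mu_j-1}}
\qquad\text{whenever } \bar\mu_j > 0\,.$$
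The function $(x^{lp-1}-\varphi')/G$ vanishes at infinity and has at most
simple poles at these $y_j$. Therefore $x^{lp-1}-\varphi'$ is a linear
combination of the polynomials
$\partial G/\partial y_j = -\bar\mu_jG/(x-y_j)$. Its coefficient of
$x^{l'p-1}$ is $1$ for $l'=l$, and $0$ otherwise.
\end{proof}

\begin{proposition}
\label{prop:nodegenerate}
For general $\boldv$, the scheme $\Sigma(\boldv)$ has no degenerate point.
\end{proposition}

\begin{proof}
Suppose $(P,Q)$ is a degenerate point. A section of $L$ on an exceptional
component that vanishes at both nodes is zero. Hence there is a
non-exceptional component $Y$ on which $(P,Q) \neq (0,0)$.

We claim that $\Wr(P,Q)=0$ on $Y$. If the curve is smooth, this is the
hypothesis. Otherwise $Y$ contains a node. The solutions on $Y$ have the
basis $x^{a_1}w_1,\ x^{a_2}w_2$ near any such node, and the Wronskian of this
basis is a function vanishing to order $a_1+a_2+\epsilon_I = p$. Thus
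$\Wr(P,Q)$ is a regular function on $Y$ with a zero, proving the claim.

It follows that $P$ and $Q$ lie in a line subbundle $\cM$ of the rank two
bundle of solutions on $Y^{(1)}$. Let $m \geq 0$ be the degree of $\cM$, and
consider the map $F^*\cM \to L|_Y$. Because $\cM$ is a subbundle and
$a_2 < a_1+p$, this map vanishes to order $a_1$ or $a_2$ at each special
point. Its other zeros are simple. Let $y_1, \dots, y_r$ be the special
points of $Y$ together with these other zeros, so $r \geq 3$. Let $J$ be the
set of indices $i$ such that $z_i \in Y$ and the map does not vanish at $z_i$.

Choose a coordinate $x$ on $Y$ in which all $y_j$ are finite. Let $s$ be the
solution given by a section of $\cM$ with divisor $m\cdot\infty$. Then
$$P = P_1(x^p)\,s\,, \qquad Q = Q_1(x^p)\,s\,,$$
where $P_1, Q_1$ are polynomials of degree at most $m$, and
\begin{equation}
\label{eqn:values}
P_1(z_i^p) = v_i\,Q_1(z_i^p) \qquad\text{for } i \in J\,.
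\end{equation}

Let $\tilde s$ be a rational solution with $\Wr(s,\tilde s)=1$, and consider
the exact form $\eta = d(\tilde s/s) = \Wr(s,\tilde s)/s^2$. Its order
$\mu_j$ at $y_j$ is as follows:
\begin{itemize}
\item $e_i-1$ at $z_i$ if $i \in J$, and $-e_i-1$ at any other marked point
$z_i$ of $Y$;
\item $-b-1$ or $b-1-2p$ at a node with label $b$;
\item $-2$ at the remaining points $y_j$.
\end{itemize}
It has order $-2pm$ at infinity, and no other zeros or poles. So $\eta$ is a
multiple of $\prod(x-y_j)^{\mu_j}dx$, where $\sum\mu_j = 2pm-2$ and all but
$|J|$ of the $\mu_j$ are negative. In the notation of Lemma~\ref{lem:exact},
this gives $\nu \geq 2m+r-|J|$. Hence $(y_j)$ lies in a variety of dimension
at most $|J|-2m+1$.

Let $c$ be the degree of $\gcd(P_1,Q_1)$. The map $g = P_1/Q_1$ has degree at
most $m-c$, so it depends on at most $2(m-c)+1$ parameters.
By~\eqref{eqn:values}, $v_i = g(z_i^p)$ for all but at most $c$ of the
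indices $i \in J$. Therefore the triples $\big((y_j),\,g,\,(v_i)_{i\in J}\big)$
satisfying the exactness condition and these equations form a set of
dimension at most
$$(|J|-2m+1) + (2(m-c)+1) + c \ \leq\ |J|+2\,.$$
Both conditions are preserved by any M\"obius change of the coordinate $x$
that keeps the $y_j$ finite. Such a change fixes the $v_i$, and moves
$(y_j)$ in a three-dimensional family because $r \geq 3$. So
$(v_i)_{i \in J}$ lies in a constructible subset of $\kk^J$ of dimension at
most $|J|-1$. (If $J$ is empty, this is already a contradiction.)

Since $\deg L|_Y \leq d$, there are only finitely many possibilities for
$J$, $m$, $c$ and the $\mu_j$. A general $\boldv$ avoids all the resulting
subsets.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:locus}}
\label{sec:prooflocus}

Let $\cH(\boldv)$ be the scheme parametrizing smooth $n$-pointed curves of
genus zero with a map $f$ to $\PP^1$, separable of degree $d$ on each fibre,
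such that $f^*(v_i) \geq e_iz_i$ for all $i$. By the Riemann--Hurwitz formula,
its closed points are the pure-cycle covers branched over $\boldv$.

\begin{lemma}
\label{lem:reduced}
The scheme $\cH(\boldv)$ is finite and reduced.
\end{lemma}

\begin{proof}
A tangent vector is represented by a section $\dot f$ of $f^*T_{\PP^1}$ and
displacements $\dot z_i$. The conditions force $\dot f$ to vanish to order
at least $e_i-1$ at $z_i$. So $\dot f = df(\chi)$ for a global vector field
$\chi$, and since $p \nmid e_i$, we have $\dot z_i = -\chi(z_i)$. The
deformation is therefore trivial.
\end{proof}

\begin{lemma}
\label{lem:identify}
There is a morphism $\cH(\boldv) \to \cD$ such that the open subscheme of
non-degenerate points of $\Sigma(\boldv)$ is isomorphic to
$\cH(\boldv)\times_\cD S$.
\end{lemma}

\begin{proof}
Consider a family of covers $f=P/Q$ over any base. The form $P\,dQ-Q\,dP$ is
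a section of a line bundle of relative degree $2d-2$. It vanishes on
$\sum(e_i-1)z_i$ and is non-zero on each fibre, so this is exactly its
divisor. Away from the $z_i$, it identifies $f^*\cO(1)$ with a square root of
$\olog^{-1}$, and there is a unique operator $\theta^2-U$ annihilating $P$
and $Q$. Near $z_i$, the solution $Q$ corresponds to $x^{-e_i/2}$ times a
unit, so $U$ is regular with value $e_i^2/4$. The $p$-curvature vanishes on
the complement of the $z_i$, which is schematically dense. This defines
$\cH(\boldv) \to \cD$.

Given also a lifting of this map to $S$, we have $f^*\cO(1) \cong L$ locally
on the base, uniquely up to scale. Then $(P,Q)$ is a non-degenerate point of
$\Sigma(\boldv)$.

Conversely, let $(P,Q)$ be a family of non-degenerate points.
By~\eqref{eqn:det}, $\Wr(P,Q)$ is a unit on the base, and $P,Q$ form a basis
of $\cF$. They therefore generate $L$, and $f=P/Q$ is separable of degree $d$
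on each fibre. Near $z_i$, write $P-v_iQ = \alpha w_1 + \beta x^{e_i}w_2$
with $\alpha,\beta \in \cO_{C^{(1)}}$. The condition defining $\cF_\boldv$
says that $\alpha$ vanishes along $z_i$, so $x^p$ divides $\alpha$. As
$e_i<p$, we obtain $f^*(v_i) \geq e_iz_i$. The oper attached to $f$ is the
given one, since both annihilate $P$ and $Q$. The two constructions are
mutually inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:locus}]
For general $\boldv$, Proposition~\ref{prop:nodegenerate} and
Lemma~\ref{lem:identify} give $\Sigma(\boldv) \cong \cH(\boldv)\times_\cD S$.
This has length $M \cdot h_p(d;\bolde)$, by Lemma~\ref{lem:reduced} and the
flatness of $S \to \cD$. Since $\dim S = n-3$ and
$\operatorname{rank}B - \operatorname{rank}A = n-4$, the dimension of
$\PP(A)$ equals the rank of $B$. So the length is also
$$\int_{\PP(A)} c_{\rm top}(B\otimes\cO(1)) = \int_S c_{n-3}(B-A)\,.$$
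In K-theory, $B-A = -R\pi_*\cF_\boldv = \sum L|_{z_i} - 2R\pi_*\cF$.
\end{proof}

\section{Riemann--Roch for horizontal sections}
\label{sec:rr}

It remains to find the Chern character of $R\pi_*\cF$. The calculation is
modelled on those of Mumford \cite{Mum} and Chiodo \cite{Chi}. The sheaf
$\cF$ is not locally free at the nodes, where it behaves like the sheaf of
invariants for an action of $\mu_p$. We therefore begin by proving a
formula of Kawasaki--To\"en type \cite{Toen} that is valid in this setting.

\subsection{The contribution of a node}

For $a \in \QQ$, define the power series
\begin{equation}
\label{eqn:g}
g_a(t) := \frac{e^{at}}{1-e^{pt}} + \frac{1}{pt}
= -\sum_{m \geq 0}\frac{B_{m+1}(a/p)}{(m+1)!}\,(pt)^m\,.
\end{equation}
It satisfies
\begin{equation}
\label{eqn:gidentities}
g_{p-a}(-t) = -g_a(t)\,, \qquad g_a(t)-g_{a+p}(t) = e^{at}\,.
\end{equation}

Let $\cA$ be the abelian category of coherent sheaves $\cG$ on $C$ with a
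connection $\cG \to \cG\otimes\omega$ of zero $p$-curvature. Note that we do
not allow poles at the marked points here.

Let $N \subset C$ be a connected component of the locus of nodes. The map
$j_N: N \to S$ embeds it as a smooth divisor. Moreover $N$ is the
transverse intersection of two divisors of $C$, given locally by $x=0$ and
$y=0$, whose ideal sheaves belong to $\cA$. Let $\phi$ and $\phi'$ be the
first Chern classes of these ideal sheaves, restricted to $N$. The normal
bundle of $j_N$ has class $-(\phi+\phi')$.

An object of $\cA$ that is an $\cO_N$-module splits into summands on which
$\nabla_\theta = -a$, for $a \in \mathbb{Z}/p$; we say such a summand has
\bfdef{type} $a$. For any $\cG \in \cA$, the sheaves
$\mathrm{Tor}_k(\cO_N,\cG)$ are computed by a Koszul complex in $\cA$, so they
split in this way. Let $\cG_{N,a} \in K_0(N)$ be the part of type $a$ in
their alternating sum. It is additive in $\cG$.

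\begin{proposition}
\label{prop:rr}
Let $H := c_1(\omega)$. For every $\cG \in \cA$,
$$\ch(R\pi_*\cG^\nabla)
= \pi_*\Big(\ch(\cG)\frac{H}{e^{pH}-1}\Big)
- \sum_N\sum_{a=0}^{p-1} j_{N*}\Big(\ch(\cG_{N,a})\,
\frac{g_a(\phi)+g_{p-a}(\phi')}{\phi+\phi'}\Big)\,.$$
\end{proposition}

\begin{proof}
Both sides are additive, the left side by Lemma~\ref{lem:horizontal}. Let
$w: C^{(1)} \to C$ be the projection. We first show that $K_0(\cA)_\QQ$ is
spanned by objects of two kinds:
\begin{enumerate}
\item[(a)] $F^*w^*\cV$ with its canonical connection, where $\cV$ is a vector
bundle on $C$;
\item[(b)] $\cO_N$-modules of a single type.
\end{enumerate}
The ideal of $N$ is stable under $\theta$, so the objects (b) span the classes
of all objects supported on the nodes. Let $C_0$ be the complement of the
nodes. Over $C_0$, the map $F$ is flat and $F^*(\cG^\nabla) \to \cG$ is an
isomorphism. By the localization sequence for coherent sheaves on $C^{(1)}$,
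it follows that $F^*$ induces a surjection from $K_0(C_0^{(1)})$ to the
quotient of $K_0(\cA)$ by the objects (b). Now $K_0(C) \to K_0(C_0)$ is
surjective because $C$ is smooth. The map
$w^*: K_0(C_0)_\QQ \to K_0(C_0^{(1)})_\QQ$ is also surjective, because
$w^*F^*$ is pullback by the absolute Frobenius, which multiplies $\ch_k$ by
$p^k$. This proves the spanning claim.

Suppose $\cG$ is as in (a). Then $\cG^\nabla = w^*\cV$, and $\cG|_N$ has type
$0$. Writing $i_N: N \to C$ for the inclusion, Mumford's formula for the
relative Todd class \cite[\S5]{Mum} is
$$\td(T_{C/S}) = \frac{H}{e^H-1} + \sum_N i_{N*}
\frac{\frac{1}{e^\phi-1}-\frac1\phi+\frac{1}{e^{\phi'}-1}-\frac{1}{\phi'}+1}
{\phi+\phi'}\,.$$
Apply Grothendieck--Riemann--Roch to the local complete intersection morphism
$C^{(1)} \to S$, and pull the integrand back by $F$, which has degree $p$.
This gives
$$\ch(R\pi_*\cG^\nabla)
= \tfrac1p\,\pi_*\big(\ch(\cG)\cdot F^*w^*\td(T_{C/S})\big)\,.$$
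Since $F^*w^*$ multiplies classes of codimension $k$ by $p^k$, this is the
asserted formula.

Suppose $\cG = i_{N*}\cW$ is as in (b), of type $a$. Put $q=e^\phi$,
$q'=e^{\phi'}$, and $\Gamma_l = g_l(\phi)+g_{p-l}(\phi')$ for
$0 \leq l \leq p$. By~\eqref{eqn:gidentities}, $\Gamma_0=\Gamma_p$, so we may
read the index modulo $p$. The Koszul complex contributes
$(1+qq')\,\ch(\cW)$ in type $a$, $-q\,\ch(\cW)$ in type $a-1$, and
$-q'\,\ch(\cW)$ in type $a+1$. From \eqref{eqn:g} and
\eqref{eqn:gidentities} we find
$$\frac{(1+qq')\Gamma_a - q\Gamma_{a-1} - q'\Gamma_{a+1}}{\phi+\phi'}
= \frac{(1-q)(1-q')}{p\,\phi\phi'} +
\begin{cases}
\frac{1-qq'}{\phi+\phi'} & \text{if $a=0$,} \\
0 & \text{otherwise.}
\end{cases}$$
We have $H|_N=0$ and
$\ch(\cG) = i_{N*}\big(\ch(\cW)(1-q)(1-q')/\phi\phi'\big)$. Hence the first
term above cancels the $\pi_*$ term in the proposition. What remains is zero
if $a \neq 0$, and
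$$j_{N*}\Big(\ch(\cW)\,\frac{qq'-1}{\phi+\phi'}\Big) = \ch(j_{N*}\cW)$$
if $a=0$. In each case this equals $\ch(R\pi_*\cG^\nabla)$.
\end{proof}

\subsection{The Chern character of the solutions}

Define
\begin{align*}
r_b(t) &:= g_{b/2}(t)+g_{p-b/2}(t)\,, \\
s_b(t) &:= g_{b/2}(t)+g_{-b/2}(t) = r_b(t)+e^{-bt/2}\,.
\end{align*}
By~\eqref{eqn:gidentities}, $r_b$ is twice the odd part of $g_{b/2}$.

\begin{proposition}
\label{prop:ch}
The class $\ch(R\pi_*\cF)$ is the pullback to $S$ of
$$\sum_{i=1}^n s_{e_i}(\psi_i) - \kappa[s_1]
- \sum_{I,b}\delta_{I,b}[r_b]\,.$$
\end{proposition}

\begin{proof}
Let $\cE \subset \cJ$ be the vector bundle generated by $\cF$ near each
$z_i$, and equal to $\cJ$ away from the marked points. Near $z_i$ it has the
horizontal frame $w_1,\ x^{e_i}w_2$. Thus $\cE \in \cA$ and
$\cE^\nabla = \cF$, so Proposition~\ref{prop:rr} applies.

Put $K := c_1(\olog) = H+\sum z_i$, so that $c_1(L) = \frac12(Z-K)$.
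Filtering by powers of $x$, we see that $\cJ/\cE$ has the same class in
K-theory as $\bigoplus_i L|_{e_iz_i}$. The divisors $z_i$ and $E_I$ are
pairwise disjoint, and $K$ restricts to zero on each of them. Therefore
$$\ch(\cE) = 2\cosh\tfrac{K}{2}
+ \sum_i\big(2\cosh\tfrac{e_iz_i}{2}-2\big)
+ 2\sum_I\big(e^{-\epsilon_IE_I/2}-1\big)\,.$$
Using the identity $2\cosh(\frac{bt}{2})\frac{t}{e^{pt}-1} = \frac2p-t\,s_b(t)$,
we obtain
\begin{equation}
\label{eqn:bulk}
\ch(\cE)\frac{H}{e^{pH}-1} = \frac2p - K s_1(K) + \sum_i z_i\,s_{e_i}(-z_i)
+ \frac2p\sum_I\big(e^{-\epsilon_IE_I/2}-1\big)\,.
\end{equation}
The first three terms push forward to $\sum s_{e_i}(\psi_i)-\kappa[s_1]$.

We must combine the last term with the contributions of the nodes. Work over
one divisor $\Delta = \Delta_{I,b}$, with inclusion $j: \Delta \to S$. Write
$\epsilon = \epsilon_I$, and let $E$ be the part of $E_I$ over $\Delta$. It is
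a $\PP^1$-bundle, and the nodes form two disjoint sections $N_1, N_2$. Put
$$\sigma := \tfrac12(\psi+\psi')\,, \qquad \xi := \tfrac12(\psi'-\psi)\,.$$
The normal bundle of $\Delta$ has class $-\sigma$. Hence $(\phi,\phi')$ is
$(\psi,\xi)$ on $N_1$, and $(\psi',-\xi)$ on $N_2$. We write each
contribution in the form $-j_*(\Theta/\sigma)$, and compute $\Theta$ in the
fraction field of $\QQ[[\psi,\psi']]$.

The class $t=-E|_E$ has degree $2$ on the fibres, and restricts to $\psi$ on
$N_1$ and to $\psi'$ on $N_2$. So $t = \psi+2N_2 = \psi'+2N_1$, and
$(t-\psi)(t-\psi')=0$. It follows that a power series $\varphi(t)$ pushes
forward to $(\varphi(\psi')-\varphi(\psi))/\xi$ on $\Delta$. We apply this to
$\varphi(t) = \frac2p(1-e^{\epsilon t/2})/t$. Since
$\sigma = \psi+\xi = \psi'-\xi$, the last term of~\eqref{eqn:bulk} gives
$$\Theta_0 = -\frac2p\big(e^{\epsilon\psi/2}-1\big)
\Big(\frac1\psi+\frac1\xi\Big)
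- \frac2p\big(e^{\epsilon\psi'/2}-1\big)
\Big(\frac{1}{\psi'}-\frac1\xi\Big)\,.$$

By Lemma~\ref{lem:frames}, $\cE|_{N_1}$ is a sum of two line bundles, of
types $a_1$ and $a_2$. Each is isomorphic to $L|_{N_1}$, which has class
$\epsilon\psi/2$. The same holds at $N_2$, with $\psi'$ in place of $\psi$.
In terms of the odd Laurent series
$$\rho(t) := r_b(t)-\frac{2}{pt} = \frac{e^{bt/2}+e^{(p-b/2)t}}{1-e^{pt}}\,,$$
the two nodes give
\begin{align*}
\Theta_1 &= \rho(\psi) + e^{\epsilon\sigma/2}\rho(\xi)
+ \frac2p\,e^{\epsilon\psi/2}\Big(\frac1\psi+\frac1\xi\Big)\,, \\
\Theta_2 &= \rho(\psi') + e^{\epsilon\sigma/2}\rho(-\xi)
+ \frac2p\,e^{\epsilon\psi'/2}\Big(\frac{1}{\psi'}-\frac1\xi\Big)\,.
\end{align*}
Thus $\Theta_0+\Theta_1+\Theta_2 = r_b(\psi)+r_b(\psi')$. As $\delta_{I,b}$
pulls back to $2\Delta$ and $\psi+\psi'=2\sigma$, the total contribution is
the pullback of $-\delta_{I,b}[r_b]$.
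\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proofmain}

Let $\Xi := \sum L|_{z_i} - 2R\pi_*\cF$. We have
$c_1(L|_{z_i}) = -e_i\psi_i/2$, so by Proposition~\ref{prop:ch},
\begin{equation}
\label{eqn:chXi}
\ch(\Xi) = \sum_i\big({-2r_{e_i}(\psi_i)}-e^{-e_i\psi_i/2}\big)
- \kappa\big[{-2r_1}-2e^{-t/2}\big] - \sum_{I,b}\delta_{I,b}[-2r_b]\,.
\end{equation}
In every term, the monomial $t^m$ produces a class of codimension $m$. Chern
classes and Chern characters are related by
$$\log\sum_{m \geq 0}2^mc_m(\Xi)
= \sum_{m \geq 1}(-1)^{m-1}(m-1)!\,2^m\,\ch_m(\Xi)\,.$$
So the left side is obtained by applying the linear map
$$1 \mapsto 0\,, \qquad t^m \mapsto (-1)^{m-1}(m-1)!\,(2t)^m$$
to each power series in~\eqref{eqn:chXi}. This map sends $e^{-bt/2}$ to
$\log(1-bt)$, and by~\eqref{eqn:g} it sends $-2r_b$ to $\log R_b$. Comparing
with~\eqref{eqn:X}, we see that $\sum 2^mc_m(\Xi)$ is the pullback of $e^X$.
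By Theorem~\ref{thm:locus},
$$h_p(d;\bolde) = \frac1M\int_S c_{n-3}(\Xi)
= \frac{1}{2^{n-3}}\int_\cD e^X\,,$$
and Lemma~\ref{lem:exp} identifies this with~\eqref{eqn:main}.
\qed

\section{Four branch points}
\label{sec:four}

Suppose now that $n=4$ and $d \geq p$. Then $\sum e_i = 2d+2$ and $e_i<d$
for all $i$. Liu and Osserman \cite[Theorem 4.2]{LO} showed that
\begin{equation}
\label{eqn:lo}
h(d;\bolde) = \min_i\, e_i(d+1-e_i)\,.
\end{equation}

\begin{theorem}
\label{thm:four}
For $n=4$ and $d \geq p$,
$$h_p(d;\bolde) = \max\big\{0,\ h(d;\bolde)-p(d+1-p)\big\}\,.$$
\end{theorem}

\begin{proof}
Write $V=V(\bolde)$ and $k=d+1-p$. On $\Mbar_{0,4}$, each $\psi_i$ and each of
the three boundary points has degree $1$. By Theorem~\ref{thm:main},
Lemma~\ref{lem:exp} and~\eqref{eqn:X1},
\begin{equation}
\label{eqn:four}
2p\,h_p(d;\bolde) = \sum_b b(2p-b) - V\Big(1+\sum_i e_i(p-e_i)\Big)\,.
\end{equation}
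Here the first sum is over the three pairings $\{i,j\},\{i',j'\}$ of the
marked points, and over the $V$ labels that occur for each pairing.
By~\eqref{eqn:triangle}, these labels are the integers
$b \equiv e_i+e_j+1 \pmod 2$ with
$$\max\{|e_i-e_j|,\ |e_{i'}-e_{j'}|\} < b
< \min\{e_i+e_j,\ e_{i'}+e_{j'}\}-2k\,.$$

These ranges, as well as $\sum e_i$ and $\sum e_i^2$, are unchanged if every
$e_i$ is replaced by $d+1-e_i$. Let $x_1 \leq x_2 \leq x_3 \leq x_4$ be
whichever of the lists $(e_i)$ and $(d+1-e_i)$ has the smaller minimum,
arranged in increasing order. Then $x_1<p$ and $x_1+x_4 \leq x_2+x_3$, and
\eqref{eqn:lo} reads $h(d;\bolde) = x_1(p+k-x_1)$. Hence
\begin{equation}
\label{eqn:factor}
h(d;\bolde)-pk = (x_1-k)(p-x_1)\,.
\end{equation}

When $x_1$ is paired with $x_j$, the range of labels is
$x_j-x_1 < b < x_j+x_1-2k$. If $x_1 \leq k$, this range is empty. In that
case $h_p=0$ and \eqref{eqn:factor} is not positive, as required.

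Otherwise $V=x_1-k$, and the labels form a progression of step $2$ with mean
$x_j-k$. The sum of their squares is
$V\big((x_j-k)^2+\frac13(V^2-1)\big)$. We substitute into~\eqref{eqn:four},
using $\sum x_i = 2p+2k$ and $V^2=(x_1-k)^2$:
\begin{align*}
\frac{2p\,h_p(d;\bolde)}{V}
&= 2p(2p-k-x_1) - \sum_{i=1}^4(x_i-k)^2 - 2p(p+k) + \sum_{i=1}^4x_i^2 \\
&= 2p(p-x_1)\,.
\end{align*}
Thus $h_p(d;\bolde) = (x_1-k)(p-x_1)$, which agrees with~\eqref{eqn:factor}.
\end{proof}

\begin{remark}
Setting $d=p$ recovers Theorem~\ref{thm:bo}, with no use of stable
reduction. In general, Theorem~\ref{thm:four} says that either every cover of
type $(d;\bolde)$ with generic branch points has bad reduction at $p$, or
exactly $p(d+1-p)$ of them do, whatever the indices $e_i<p$ may be.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BO} I. Bouw and B. Osserman, \emph{Some $4$-point Hurwitz numbers in
positive characteristic}, Trans. Amer. Math. Soc. {\bf 363} (2011),
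6685--6711.

\bibitem{BZ} I. Bouw and L. Zapponi, \emph{Existence of covers with fixed
ramification in positive characteristic}, arXiv:1206.1262.

\bibitem{Chi} A. Chiodo, \emph{Towards an enumerative geometry of the moduli
space of twisted curves and $r$th roots}, Compos. Math. {\bf 144} (2008),
1461--1496.

\bibitem{ELSV} T. Ekedahl, S. Lando, M. Shapiro and A. Vainshtein,
\emph{Hurwitz numbers and intersections on moduli spaces of curves}, Invent.
Math. {\bf 146} (2001), 297--327.

\bibitem{EV} H. Esnault and E. Viehweg, \emph{Lectures on vanishing
theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe
fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{JPPZ} F. Janda, R. Pandharipande, A. Pixton and D. Zvonkine,
\emph{Double ramification cycles on the moduli spaces of curves}, Publ. Math.
IH\'ES {\bf 125} (2017), 221--266.

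\bibitem{Katz} N. Katz, \emph{Nilpotent connections and the monodromy theorem:
applications of a result of Turrittin}, Publ. Math. IH\'ES {\bf 39} (1970),
175--232.

\bibitem{LO} F. Liu and B. Osserman, \emph{The irreducibility of certain
pure-cycle Hurwitz spaces}, Amer. J. Math. {\bf 130} (2008), 1687--1708.

\bibitem{Moc} S. Mochizuki, \emph{Foundations of $p$-adic Teichm\"uller
theory}, AMS/IP Studies in Advanced Mathematics 11, 1999.

\bibitem{Mum} D. Mumford, \emph{Towards an enumerative geometry of the moduli
space of curves}, in Arithmetic and geometry II, Progr. Math. 36,
Birkh\"auser, 1983, 271--328.

\bibitem{Oss1} B. Osserman, \emph{Rational functions with given ramification
in characteristic $p$}, Compos. Math. {\bf 142} (2006), 433--450.

\bibitem{Oss2} B. Osserman, \emph{Mochizuki's crys-stable bundles: a lexicon
and applications}, Publ. Res. Inst. Math. Sci. {\bf 43} (2007), 95--119.

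\bibitem{Oss3} B. Osserman, \emph{Linear series and the existence of branched
covers}, Compos. Math. {\bf 144} (2008), 89--106.

\bibitem{Toen} B. To\"en, \emph{Th\'eor\`emes de Riemann--Roch pour les champs
de Deligne--Mumford}, K-Theory {\bf 18} (1999), 33--76.

\bibitem{Wak1} Y. Wakabayashi, \emph{A theory of dormant opers on pointed
stable curves}, Ast\'erisque {\bf 432} (2022).

\bibitem{Wak2} Y. Wakabayashi, \emph{Moduli of Tango structures and dormant
Miura opers}, Mosc. Math. J. {\bf 20} (2020), 575--636.

\bibitem{Wak3} Y. Wakabayashi, \emph{Topological quantum field theory for
dormant opers}, arXiv:1709.04235.

\end{thebibliography}

\end{document}
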